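\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\Cdim}{\mathrm{Confdim}}
\newcommand{\Hdim}{\mathrm{Hausdim}}

\title{Short proofs for the top degree $\ell^p$-homology\\ and the conformal dimension of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
López Neumann determined the critical exponent of the top degree $\ell^p$-homology of a regular building of pseudomanifold type. We derive his theorem from one inequality on a single panel and its equality case, and we settle the endpoint. Independently, we reprove his bounds on the conformal dimension of Gromov-hyperbolic buildings by averaging metrics over apartments, without $\ell^p$-cohomology or combinatorial modulus.

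\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20E42, 20F55, 20F67, 20J06, 30L10, 51E24.

\vspace*{2mm}\noindent Keywords and Phrases: buildings, $\ell^p$-homology, harmonic functions on chambers, conformal dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

A building is assembled from chambers that meet along panels. In a thick building at least three chambers meet along each panel, so a top dimensional cycle can split as it moves away from a given chamber. Splitting lowers its $\ell^p$-norm, whereas the growth of the Weyl group raises it. Top degree $\ell^p$-homology records which effect prevails.

Consider a regular building of type $(W,S)$ and thickness vector $\q+1$. Write $q_w$ for the number of chambers at Weyl distance $w$ from a fixed one, and put
\[
 e_\q(W)=\limsup_{k\to\infty}\frac1k\log\big|\{w\in W: q_w\le e^k\}\big|.
\]
The system $(W,S)$ is \emph{of type PM} when its nerve is an orientable, gallery connected pseudomanifold. Our first aim is a short proof of the main theorem of \cite{LN} (Theorems 1.1 and 3.7 there).

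\begin{thm}\label{introA}(See Theorem \ref{main} in the text)
Let $X$ be the Davis realization of a regular building of type PM with $\q\ge2$, and let $n=\dim X$. Then
\begin{align*}
 \{p>1:\ell^pH_n(X)\ne\{0\}\}&=\big(1+e_\q(W),\,\infty\big),\\
 \{p>1:\ell^p\overline{H^n}(X)\ne\{0\}\}&=\big(1,\,1+e_\q(W)^{-1}\big).
\end{align*}
\end{thm}

The theorem in \cite{LN} gives the infimum of the first set and the supremum of the second. Its proof follows Dymara's work on $p=2$ \cite{Dym} and an idea of Gromov \cite{Gro}. It sets up chain maps in both directions between the building and an apartment, computes the top locally finite homology of the apartment, and shows that the resulting averaging operator contracts $\ell^p$-norms.

Our proof uses no apartment, chain map or averaging operator. A top cycle is a function $f$ on chambers whose sum over each panel is zero. Thus on a panel $\{x,y_1,\dots,y_q\}$ we have
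\[
 |f(y_1)|^p+\dots+|f(y_q)|^p\ \ge\ q^{1-p}|f(x)|^p .
\]
Iterating this inequality gives vanishing, and its equality case gives non-vanishing. For affine buildings such functions are the classical model of the Steinberg representation (see \cite{BC}), and the extremal one is its Iwahori-spherical vector. It is also the cycle used in \cite{Dym,LN}, and convexity already appears in \cite{LN}. The simplification comes from applying convexity to the given cycle, one panel at a time.

The other result in the title of \cite{LN} (Theorem 1.5 there) concerns hyperbolic buildings. We prove it by a different method.

\begin{thm}\label{introB}(See Propositions \ref{upper} and \ref{lower} in the text)
Let $X$ be the Davis realization of a regular building with $\q\ge2$ whose Weyl group $W$ is Gromov-hyperbolic, with $e_\q(W)>0$. Let $\Sigma$ be the Davis complex of $W$, and $\varrho$ any visual metric on $\partial\Sigma$ for the distance $\log q_{v^{-1}w}$ on $W$. Then
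\[
 \Cdim(\partial\Sigma)\big(1+e_\q(W)^{-1}\big)\le\Cdim(\partial X)\le\Hdim(\partial\Sigma,\varrho)\big(1+e_\q(W)^{-1}\big).
\]
\end{thm}

The condition $e_\q(W)>0$ only excludes two-ended groups, for which both bounds read $0\cdot\infty$. Fuchsian buildings were treated by Bourdon \cite{Bou}, and right-angled buildings with connected boundary by Clais \cite{Cla}, who used combinatorial modulus. The lower bound in \cite{LN} rests on the Bourdon--Kleiner description of conformal dimension by $\ell^p$-cohomology \cite{BK}, on accessibility of groups, and on a convex pressure function. We instead restrict a metric on $\partial X$ to the boundary of a random apartment and take a mean. This produces a metric on $\partial\Sigma$ of the required dimension. The exponent comes from Hölder's inequality, as it does in \cite{Cla,LN}.

Section 2 fixes notation and Section 3 proves Theorem \ref{introA}. Section 4 proves Theorem \ref{introB} and does not depend on Section 3. We do not revisit the results of \cite{LN} on the Bestvina realization.

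\medskip
\textbf{Conventions.} The set $S$ is finite, the group $W$ is infinite, and $l$ is its word length. Coefficients are real, $1<p<\infty$, and $0^{-1}=\infty$. We abbreviate $h=e_\q(W)$.

\section{Top degree $\ell^p$-homology and buildings}

This section collects the definitions and the elementary facts that go with them.

\subsection{Homology and cohomology in top degree}\label{duality}

Let $X$ be an $n$-dimensional simplicial complex of bounded geometry, and let $1/p+1/p'=1$. As there are no $(n+1)$-simplices, $\ell^pH_n(X)$ is the space of $p$-summable $n$-cycles, and $\ell^{p'}\overline{H^n}(X)$ is the quotient of $\ell^{p'}(X^{(n)})$ by the closure of the image of the coboundary $d$. Since $\langle z,d\varphi\rangle=\langle\partial z,\varphi\rangle$, the annihilator of this image is $\ell^pH_n(X)$. By Hahn--Banach,
\begin{equation}\label{HB}
 \ell^{p'}\overline{H^n}(X)\neq\{0\}\iff \ell^pH_n(X)\ne\{0\}.
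\end{equation}

\subsection{Chambers, panels and the Davis realization}

Let $\C$ be the set of chambers of a building of type $(W,S)$, with Weyl distance $\delta$. We assume that every $s$-panel has $q_s+1$ chambers, where $2\le q_s<\infty$. If $\delta(o,x)=w$ and $s\in S$, the axioms \cite[Section 5.1]{AB} say that
\begin{itemize}
\item[(B)] every chamber $y$ that is $s$-adjacent to $x$ has $\delta(o,y)\in\{w,ws\}$. The value $ws$ is taken by at least one such $y$, and by all of them if $l(ws)>l(w)$.
\end{itemize}
Fix a chamber $o$ and put $\C_w=\{x:\delta(o,x)=w\}$. By (B), each $s$-panel consists of one chamber of some $\C_w$ with $l(ws)>l(w)$, called its \emph{gate}, and of $q_s$ chambers of $\C_{ws}$. Hence:
\begin{equation}\label{partition}
 \text{if $l(ws)>l(w)$, the $s$-panels with gate in $\C_w$ partition $\C_w\cup\C_{ws}$.}
\end{equation}
In particular $q_w=|\C_w|$ equals $q_{s_1}\cdots q_{s_k}$ for any reduced word $s_1\cdots s_k$ of $w$, whatever the choice of $o$.

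A subset $T\subseteq S$, or a residue of type $T$, is \emph{spherical} if $T$ generates a finite group. The \emph{Davis realization} $X$ is the simplicial complex whose simplices are the chains of spherical residues \cite[Chapter 18]{Dav}. The \emph{nerve} $L$ is the complex whose simplices are the nonempty spherical subsets of $S$. Chains of such subsets form its barycentric subdivision $L'$. We orient the simplices of $X$ and $L'$ by inclusion. If $n=\dim X$, then $\dim L=n-1$.

\subsection{Growth rate}

The number $h$ is finite because $q_w\ge2^{l(w)}$.

\begin{lem}\label{growth}
For $t>0$, the sum $G(t)=\sum_{w\in W}q_w^{-t}$ is finite if and only if $t>h$.
\end{lem}

\begin{proof}
With $N_k=|\{w:q_w\le e^k\}|$ we have $\sup_k N_ke^{-tk}\le G(t)\le e^t\sum_{k\ge0}N_ke^{-tk}$. So $G(t)$ is finite for $t>h$ and infinite for $t<h$.

Only the endpoint remains. The sums $G_k(t)=\sum_{l(w)=k}q_w^{-t}$ satisfy $G_{j+k}\le G_jG_k$, by cutting reduced words in two. Therefore $G(t)<\infty$ exactly when $G_k(t)<1$ for some $k\geq1$. This condition is open in $t$, which rules out $t=h$.
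\end{proof}

\section{The critical exponent for buildings of type PM}

We rewrite top cycles as functions on chambers, and then find the least norm of such a function.

\subsection{Cycles as functions on chambers}

Type PM means that $L$ is pure, that each codimension one simplex lies in exactly two maximal simplices, that any two maximal simplices are joined by a gallery, and that the suitably oriented maximal simplices add up to a cycle. (For $n=1$ we use reduced cycles, and $L$ is a pair of points.) One coefficient of a top cycle of $L$ then determines the neighbouring ones, hence all of them. So the $(n-1)$-cycles of $L'$ are the multiples of one cycle $\varepsilon$, all of whose coefficients are $\pm1$.

\begin{defn}
A function $f:\C\to\R$ is \emph{harmonic} if its sum over every panel is zero.
\end{defn}

\begin{lem}\label{cycles}
In type PM, the space $\ell^pH_n(X)$ is isomorphic to the space of harmonic functions in $\ell^p(\C)$.
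\end{lem}

\begin{proof}
An $n$-simplex of $X$ is a pair $(x,\sigma)$, where $x$ is a chamber and $\sigma=(T_1\subset\dots\subset T_n)$ is a maximal simplex of $L'$. Its vertices are the residues of $x$ of types $\emptyset,T_1,\dots,T_n$. Let $z$ be a possibly infinite $n$-chain. There are two kinds of $(n-1)$-simplices on which to evaluate $\partial z$.

On those having a chamber $x$ as a vertex, $\partial z$ is minus the boundary of the chain $z(x,\cdot)$ of $L'$. So it vanishes on all of these if and only if $z(x,\sigma)=f(x)\varepsilon(\sigma)$ for some $f:\C\to\R$.

Any other one is given by a maximal simplex $\sigma$ of $L'$, with $T_1=\{s\}$ say, and an $s$-panel $P$. There $\partial z$ has coefficient $\sum_{x\in P}z(x,\sigma)=\varepsilon(\sigma)\sum_{x\in P}f(x)$. Every $s$ occurs because $L$ is pure.

Thus the cycles are the chains $f(x)\varepsilon(\sigma)$ with $f$ harmonic. As $L'$ is finite, such a chain is $p$-summable exactly when $f$ is.
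\end{proof}

\subsection{The panel inequality}

\begin{prop}\label{panel}
Every harmonic function $f$ satisfies
\[
 \|f\|_p^p\ \ge\ |f(o)|^p\sum_{w\in W}q_w^{1-p}.
\]
The function $\theta$ equal to $(-1)^{l(w)}/q_w$ on $\C_w$ is harmonic and achieves equality.
\end{prop}

\begin{proof}
On an $s$-panel $P$ with gate $x$, the $q_s$ other values of $f$ add up to $-f(x)$. By Hölder's inequality,
\begin{equation}\label{local}
 \sum_{y\in P\setminus\{x\}}|f(y)|^p\ \ge\ q_s^{1-p}|f(x)|^p .
\end{equation}
Put $M(w)=\sum_{x\in\C_w}|f(x)|^p$. Adding \eqref{local} over the panels in \eqref{partition} gives $M(ws)\ge q_s^{1-p}M(w)$ whenever $l(ws)>l(w)$. Hence $M(w)\ge q_w^{1-p}|f(o)|^p$, and we sum over $w$.

For $\theta$, each of the $q_s$ other values on $P$ is $-\theta(x)/q_s$. So $\theta$ is harmonic, and \eqref{local} is an equality on every panel.
\end{proof}

\begin{thm}\label{main}
In type PM, we have $\ell^pH_n(X)\ne\{0\}$ if and only if $p>1+h$, and $\ell^p\overline{H^n}(X)\ne\{0\}$ if and only if $p<1+h^{-1}$.
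\end{thm}

\begin{proof}
The chamber $o$ in Proposition \ref{panel} is arbitrary. So $\ell^p(\C)$ contains a nonzero harmonic function if and only if $G(p-1)<\infty$. Lemmas \ref{growth} and \ref{cycles} turn this into the first assertion. The second follows from \eqref{HB} and $(p-1)(p'-1)=1$.
\end{proof}

\begin{rem}
Gallery connectedness is a hypothesis of \cite[Theorem 3.7]{LN}, left implicit in the introduction of that paper. Our proof also gives the exponent without it. Let $L$ be an orientable pseudomanifold whose gallery components have vertex sets $S_1,\dots,S_k$. Each component carries one top cycle up to scaling. The proof of Lemma \ref{cycles} then identifies $n$-cycles with tuples $(f_1,\dots,f_k)$, where $f_i$ is harmonic on every residue of type $S_i$. Applying Proposition \ref{panel} to these residues, we obtain Theorem \ref{main} with $h$ replaced by $\min_i e_\q(W_{S_i})$. The change is necessary: for a free product of two copies of $\widetilde A_2$, this minimum is $0$ while $h>0$.
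\end{rem}

\section{Conformal dimension of hyperbolic buildings}

From now on $W$ is Gromov-hyperbolic and $h>0$. We estimate the probability that a random apartment sends a point of $\partial\Sigma$ close to a point of $\partial X$. Integration in the first point yields the upper bound, and integration in the second yields the lower bound. The symbols $\lesssim$, $\asymp$ and $O(1)$ involve constants independent of the points, radii and apartments considered. Balls are closed.

\subsection{Conformal dimension and visual metrics}

Two metrics $d_1,d_2$ on a set are \emph{quasisymmetrically equivalent}, or just \emph{equivalent}, if there is a homeomorphism $\eta$ of $[0,\infty)$ such that
\begin{equation}\label{QS}
 d_1(u,v')\le t\,d_1(u,v)\ \Longrightarrow\ d_2(u,v')\le\eta(t)\,d_2(u,v).
\end{equation}
This relation is symmetric. Using it in both directions gives, for $u\ne v$:
\begin{itemize}
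\item[(Q)] a $d_1$-ball about $u$ of radius $\asymp d_1(u,v)$ lies between two $d_2$-balls about $u$ of radii $\asymp d_2(u,v)$.
\end{itemize}
A compact metric space is \emph{$Q$-regular}, for $Q>0$, if some Borel measure gives mass $\asymp t^Q$ to all balls of radius $t$ at most the diameter. It is then \emph{uniformly perfect}: for each $u$ and each such $t$, some point is at distance $\asymp t$ from $u$. Uniform perfectness passes to equivalent metrics \cite[Chapter 11]{Hei}. The \emph{conformal dimension} is the infimum of the $Q$ for which an equivalent $Q$-regular metric exists. The \emph{Assouad dimension} $\dim_A$ is the infimum of the $\beta$ such that $r$-separated subsets of balls of radius $R\ge r$ have $\lesssim(R/r)^\beta$ points. We quote two general facts about a compact uniformly perfect metric space $(Z,d)$.
\begin{itemize}
\item[(A1)] $\Cdim(Z)\le\dim_A(Z,d)$ \cite[Theorem 14.16]{Hei}, \cite[Section 2.2]{MT}.
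\item[(A2)] If $\dim_A(Z,d)<1$, there are equivalent metrics of arbitrarily small Assouad dimension \cite{Tys}, and so $\Cdim(Z)=0$.
\end{itemize}

Give length $\log q_s$ to the edges of type $s$ in the adjacency graph of $\C$ and in the Cayley graph of $W$. The geodesics are the galleries of reduced type, and the distance is $|x-x'|=\log q_{\delta(x,x')}$, where $\delta(v,w)=v^{-1}w$ on $W$. These graphs have bounded degree and are quasi-isometric to $X$ and $\Sigma$, which are hyperbolic \cite{Mou,Dav}. Their boundaries are $Y=\partial X$ and $Z=\partial\Sigma$. Gromov products $(\cdot|\cdot)$ are based at $o$ or $1$ unless indicated. We use their standard properties \cite[III.H]{BH}, which hold up to $O(1)$.

Fix a visual metric $\varrho\asymp\lambda^{-(\cdot|\cdot)}$ on $Z$, scaled to have diameter $1$, and put $\alpha=1/\log\lambda$. The group $W$ acts properly and cocompactly on its weighted Cayley graph, with growth exponent $h$. Coornaert's theorem \cite[Section 7]{Coo} therefore provides a measure $\omega$ on $Z$ with
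\begin{equation}\label{coornaert}
 \omega(B_\varrho(\xi,t))\asymp t^{\alpha h}\quad(0<t\le1),\qquad\text{so that}\quad\Hdim(Z,\varrho)=\alpha h .
\end{equation}

For $c\in\C$, the map $\pi_c=\delta(c,\cdot):\C\to W$ is $1$-Lipschitz by (B), and it turns distances to $c$ into distances to $1$. Thus $(\pi_cx|\pi_cx')\ge(x|x')_c$, and $\pi_c$ extends to a map $Y\to Z$. We write $\pi=\pi_o$.

\begin{lem}\label{visual}
The formula $\varrho(y,y')=\sup_{c\in\C}\lambda^{-|o-c|}\varrho(\pi_cy,\pi_cy')$ defines a visual metric on $Y$ with parameter $\lambda$, for which $\pi$ is $1$-Lipschitz.
\end{lem}

\begin{proof}
The triangle inequality and the last assertion are clear. Each term is $\lesssim\lambda^{-|o-c|-(y|y')_c}\lesssim\lambda^{-(y|y')}$. Conversely, for $y\neq y'$, take $c$ on a geodesic from $y$ to $y'$ with $|o-c|=(y|y')+O(1)$. The map $\pi_c$ sends this geodesic to a gallery of the same reduced type through $1$. Hence $\varrho(\pi_cy,\pi_cy')\gtrsim1$.
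\end{proof}

\subsection{Random apartments}

Let $\A$ be the set of $\delta$-preserving maps $a:W\to\C$ with $a(1)=o$. It is compact for pointwise convergence. Each $a$ is isometric and extends to the boundary. The map $(a,\xi)\mapsto a\xi$ is continuous, and
\begin{equation}\label{bilip}
 \pi(a\xi)=\xi,\qquad \varrho(a\xi,a\xi')\asymp\varrho(\xi,\xi').
\end{equation}
For Fuchsian buildings the following measure is due to Bourdon \cite{Bou}. We build it by counting extensions, in the manner of the prouniform measures of \cite{BFL}.

\begin{lem}\label{measure}
There is a Borel probability measure $\nu$ on $\A$ such that $\nu\{a:a(w)=x\}=1/q_w$ for all $w\in W$ and $x\in\C_w$.
\end{lem}

\begin{proof}
Call $V\subseteq W$ convex if it contains all minimal galleries between its elements. A finite set has finite convex hull, since a wall that cuts the hull must cut the set. We use two standard facts. A $\delta$-preserving map from a subset of $W$ to $\C$ extends to $W$ \cite[Theorem 5.73]{AB}. The set where two elements of $\A$ agree is convex, because a gallery of reduced type is determined by its type and its ends.

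For a finite convex $V\ni1$, let $\A_V$ be the finite set of restrictions to $V$ of elements of $\A$. Suppose $v\in V$ and $vs\notin V$, and let $V'$ be the hull of $V\cup\{vs\}$. Convexity gives $l(u^{-1}vs)>l(u^{-1}v)$ for all $u\in V$. By (B), any of the $q_s$ chambers $s$-adjacent to $a(v)$ is therefore an admissible value at $vs$ for $a\in\A_V$. The two facts show that $\A_{V'}\to\A_V$ is exactly $q_s$-to-one.

Every finite convex set containing $V$ is reached by such steps. So the uniform probability measures on the sets $\A_V$ are compatible, and we let $\nu$ be their projective limit. If $V$ is the hull of $\{1,w\}$, the same two facts show that $a\mapsto a(w)$ is a bijection $\A_V\to\C_w$.
\end{proof}

For $\xi\in Z$ and $y\in Y$, put $k_t(\xi,y)=\nu\{a:\varrho(a\xi,y)\le t\}$.

\begin{lem}\label{kernel}
There is $K\ge1$ such that, for $0<t\le1$,
\[
 k_t(\xi,y)\ \lesssim\ t^\alpha\,\mathbf 1_{\{\varrho(\xi,\pi y)\le t\}}\ \lesssim\ k_{Kt}(\xi,y).
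\]
\end{lem}

\begin{proof}
Write $t=\lambda^{-u}$, so that $t^\alpha=e^{-u}$. Choose a chamber $x$ on a ray $[o,y)$ and an element $v$ on a ray $[1,\xi)$, both at distance $u+O(1)$ from the origin.

Suppose $\varrho(a\xi,y)\le t$. Applying $\pi$ gives $\varrho(\xi,\pi y)\le t$. Moreover $(a\xi|y)\ge u-O(1)$, so $a(v)$ is within $O(1)$ of $x$. This leaves boundedly many values for $a(v)$, each of probability at most $1/q_v\asymp e^{-u}$. The first inequality follows.

Suppose now $\varrho(\xi,\pi y)\le t$. The element $w=\pi x$ lies on a ray $[1,\pi y)$, so $(\xi|w)\ge u-O(1)$. If $a(w)=x$, then $(a\xi|x)$ and $(x|y)$ are both at least $u-O(1)$. Hence so is $(a\xi|y)$, which means that $\varrho(a\xi,y)\le Kt$ for a constant $K$. The event $a(w)=x$ has probability $1/q_w\asymp e^{-u}$.
\end{proof}

\subsection{Upper bound}

The measure in the next proof is the one used for Fuchsian buildings in \cite{BP}.

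\begin{prop}\label{upper}
The space $(Y,\varrho)$ is $\alpha(1+h)$-regular. In particular
\[
 \Cdim(Y)\le\Hdim(Z,\varrho)(1+h^{-1}).
\]
\end{prop}

\begin{proof}
Let $\mu_0$ be the image of $\nu\otimes\omega$ under $(a,\xi)\mapsto a\xi$. Integrating Lemma \ref{kernel} against $d\omega(\xi)$ and using \eqref{coornaert}, we get $\mu_0(B_\varrho(y,t))\lesssim t^{\alpha+\alpha h}\lesssim\mu_0(B_\varrho(y,Kt))$.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{lower}
We have $\Cdim(Z)(1+h^{-1})\le\Cdim(Y)$.
\end{prop}

\begin{proof}
Let $d$ be a $Q$-regular metric on $Y$ equivalent to $\varrho$, with measure $\mu$. We must show that $\Cdim(Z)\le\beta$, where $\beta=Qh/(1+h)$.

By \eqref{bilip}, the metrics $d(a\xi,a\xi')$ on $Z$ are equivalent to $\varrho$, with the same $\eta$ for all $a\in\A$. Their Assouad dimension is at most $Q$, so (A2) settles the case $Q<1$. For $Q\ge1$ define
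\[
 D(\xi,\xi')=\Big(\int_\A d(a\xi,a\xi')^Q\,d\nu(a)\Big)^{1/Q}.
\]
This is a metric by Minkowski's inequality. It is equivalent to $\varrho$, as one sees by integrating \eqref{QS}. By (A1) it suffices to prove $\dim_A(Z,D)\le\beta$.

Let $m=\pi_*\mu$. Integrating Lemma \ref{kernel} against $d\mu(y)$ gives, for $0<t\le1$,
\[
 \int_\A\mu(B_\varrho(a\xi,t))\,d\nu(a)\ \lesssim\ t^\alpha m(B_\varrho(\xi,t))\ \lesssim\ \int_\A\mu(B_\varrho(a\xi,Kt))\,d\nu(a).
\]
If $t\asymp\varrho(\xi,\xi')$, both integrands are $\asymp d(a\xi,a\xi')^Q$, by \eqref{bilip}, (Q) and the regularity of $d$. Hence $D(\xi,\xi')^Q\asymp t^\alpha m(B_\varrho(\xi,t))$. For a Borel set $E\subseteq Z$ put
\[
 \Phi(E)=\omega(E)^{1/(1+h)}\,m(E)^{h/(1+h)}.
\]
Raising the last estimate to the power $h/(1+h)$ and using \eqref{coornaert}, we obtain
\[
 D(\xi,\xi')^\beta\asymp\Phi(B_\varrho(\xi,t))\qquad\text{whenever }t\asymp\varrho(\xi,\xi').
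\]
Radii $t>1$ are allowed here, since they may be replaced by $1$.

Given $\xi$ and $0<r\le2\,\mathrm{diam}(Z,D)$, uniform perfectness provides $\xi'$ with $D(\xi,\xi')\asymp r$. By (Q), the ball $B_D(\xi,r)$ lies between two $\varrho$-balls about $\xi$ of radii $\asymp\varrho(\xi,\xi')$. As $\Phi$ is monotone,
\[
 \Phi(B_D(\xi,r))\asymp r^\beta .
\]

Finally, let $\xi_1,\dots,\xi_N\in B_D(\xi,R)$ be $r$-separated for $D$, where $r\le R\le\mathrm{diam}(Z,D)$. The balls $B_i=B_D(\xi_i,r/3)$ are disjoint and contained in $B_D(\xi,2R)$. Hölder's inequality gives
\[
 Nr^\beta\lesssim\sum_i\Phi(B_i)\le\Big(\sum_i\omega(B_i)\Big)^{\frac1{1+h}}\Big(\sum_im(B_i)\Big)^{\frac h{1+h}}\le\Phi(B_D(\xi,2R))\lesssim R^\beta .
\]
Thus $\dim_A(Z,D)\le\beta$.
\end{proof}

\begin{thebibliography}{BFL}

\bibitem[AB]{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, 2008.

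\bibitem[BFL]{BFL} U. Bader, A. Furman and J. Lécureux, \emph{Normal subgroup theorem for groups acting on $\widetilde A_2$-buildings}, arXiv:2310.13472.

\bibitem[Bou]{Bou} M. Bourdon, \emph{Sur les immeubles fuchsiens et leur type de quasi-isométrie}, Ergodic Theory Dynam. Systems 20 (2000), 343--364.

\bibitem[BK]{BK} M. Bourdon and B. Kleiner, \emph{Some applications of $\ell_p$-cohomology to boundaries of Gromov hyperbolic spaces}, Groups Geom. Dyn. 9 (2015), 435--478.

\bibitem[BP]{BP} M. Bourdon and H. Pajot, \emph{Poincaré inequalities and quasiconformal structure on the boundary of some hyperbolic buildings}, Proc. Amer. Math. Soc. 127 (1999), 2315--2324.

\bibitem[BH]{BH} M. R. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[BC]{BC} P. Broussous and F. Courtès, \emph{Distinction of the Steinberg representation}, arXiv:1208.3332.

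\bibitem[Cla]{Cla} A. Clais, \emph{Conformal dimension on boundary of right-angled hyperbolic buildings}, arXiv:1602.08611.

\bibitem[Coo]{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem[Dav]{Dav} M. W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[Dym]{Dym} J. Dymara, \emph{$L^2$-cohomology of buildings with fundamental class}, Proc. Amer. Math. Soc. 132 (2004), 1839--1843.

\bibitem[Gro]{Gro} M. Gromov, \emph{Asymptotic invariants of infinite groups}, Geometric Group Theory, Vol. 2, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem[Hei]{Hei} J. Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem[LN]{LN} A. López Neumann, \emph{Top degree $\ell^p$-homology and conformal dimension of buildings}, arXiv:2204.05808.

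\bibitem[MT]{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal Dimension: Theory and Application}, University Lecture Series 54, American Mathematical Society, 2010.

\bibitem[Mou]{Mou} G. Moussong, \emph{Hyperbolic Coxeter groups}, PhD thesis, Ohio State University, 1988.

\bibitem[Tys]{Tys} J. T. Tyson, \emph{Lowering the Assouad dimension by quasisymmetric mappings}, Illinois J. Math. 45 (2001), 641--656.

\end{thebibliography}

\end{document}
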